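\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\core}{core}

\title{\scshape Improved bounds on the modularity of random and of arbitrary $3$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modularity of a graph is a number between $0$ and $1$ that records how well the graph splits into communities. Lichev and Mitsche proved that the modularity of a random $3$-regular graph lies between $0.667026$ and $0.789998$ asymptotically almost surely (a.a.s.).

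We show that it lies a.a.s.\ between $0.7303$ and $0.7642$. The lower bound holds for all large $3$-regular graphs with few short cycles.

With no assumption on cycles, we prove that every sufficiently large $3$-regular graph has modularity at least $0.7$. The previous bound in this generality was $2/3-o(1)$.
\end{abstract}

\section{Introduction}
Many algorithms for community detection search for a partition of a network with high \emph{modularity}, a score due to Newman and Girvan~\cite{NG}. Sparse graphs can score highly even when their edges are placed at random. To interpret the score of a real network, one therefore needs to know how much of it is explained by sparsity alone. This paper concerns the first case of this question that is not well understood, that of $3$-regular graphs.

Let $G=(V,E)$ have $m\ge1$ edges. For $A\subseteq V$, write $e(A)$ for the number of edges inside $A$ and $\vol(A)$ for the degree sum of $A$. The modularity of a partition $\mathcal A$ of $V$ is
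\[
q(\mathcal A)=\frac1m\sum_{A\in\mathcal A}e(A)-\frac1{4m^2}\sum_{A\in\mathcal A}\vol(A)^2,
\]
and the modularity $q^*(G)$ of $G$ is the maximum of $q(\mathcal A)$ over all partitions.

For even $n$, let $G_3(n)$ be a uniformly random $3$-regular graph on $n$ vertices. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ with $n$. Confirming a conjecture of McDiarmid and Skerman~\cite{MS}, Lichev and Mitsche~\cite{LM} showed that $q^*(G_3(n))$ is a.a.s.\ bounded away from $2/3$. More precisely, they proved that a.a.s.
\begin{equation}\label{eq:old}
0.667026\le q^*(G_3(n))\le0.789998.
\end{equation}
Our first theorem raises the gain over $2/3$ from less than $0.0004$ to more than $0.06$.

\begin{theorem}\label{thm:lower}
There are $g\in\mathbb N$ and $\eta>0$ such that, for all large $n$, every $3$-regular graph $G$ on $n$ vertices with at most $\eta n$ cycles of length at most $g$ satisfies $q^*(G)\ge0.7303$. In particular, a.a.s.\ $q^*(G_3(n))\ge0.7303$.
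\end{theorem}

The second theorem lowers the other end of~\eqref{eq:old}.

\begin{theorem}\label{thm:upper}
A.a.s.\ $q^*(G_3(n))\le0.7642$.
\end{theorem}

Finally, the conjecture of McDiarmid and Skerman does not depend on randomness or on local tree-likeness.

\begin{theorem}\label{thm:all}
For all large $n$, every $3$-regular graph $G$ on $n$ vertices satisfies $q^*(G)\ge0.7$.
\end{theorem}

\begin{remark}
In the simulations of~\cite{MS} on random $3$-regular graphs with $10000$ vertices, two standard heuristics reached modularity $0.679$ and $0.677$. This suggested that $q^*(G_3(n))$ might be close to $2/3$. By Theorem~\ref{thm:lower}, these values are well below the optimum for large $n$.
\end{remark}

\noindent\textbf{Related work.}
McDiarmid and Skerman~\cite{MS} proved that every $r$-regular graph on $n$ vertices has modularity at least $2/r-2\sqrt{6/n}$, and that a.a.s.\ $q^*(G_3(n))<0.804$; see also~\cite{OPR}. The bounds~\eqref{eq:old} are those reported in the survey~\cite{MSsurvey}, and we know of no later improvement. The lower bound in~\cite{LM} comes from growing one dense set by adding short paths. The upper bound there comes from a first moment estimate for one set, after a reduction to sets inducing minimum degree at least $2$. We build on both ideas, but in both directions we treat all the parts of a partition.

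The passage from local algorithms on the regular tree to graphs with few short cycles is standard, see Lyons~\cite{Lyons} and Hoppen and Wormald~\cite{HW}. Our messages follow a modification of the max-sum recursion, for which we refer to~\cite{MM}. The idea of repeatedly finding a bounded ``helpful set'' next to a large cut comes from work on the bisection width, see Monien and Preis~\cite{MP}.

\medskip\noindent\textbf{Overview of the proofs.}
To beat $2/3$, one needs small parts with more edges than vertices. For Theorem~\ref{thm:lower} we construct, by a local rule on the infinite $3$-regular tree, a set of density about $0.033$ and average degree about $2.386$. The set is read off from a maximal family of messages. Maximality determines the law of the messages, so no differential equations are needed. After deleting this set, pruning finite trees and suppressing vertices of degree $2$, we are left with $3$-regular trees again. The construction can thus be repeated until almost all vertices are covered.

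For Theorem~\ref{thm:upper} we apply the first moment method to the $2$-cores of all parts at once. A Lagrange multiplier reduces the problem to a function of two variables, which is concave in the relevant region.

For Theorem~\ref{thm:all} we grow the parts one at a time. A counting argument shows that a part with a large boundary can always be extended efficiently.

All numerical values below are evaluations of explicit elementary expressions.

\medskip\noindent\textbf{Notation.}
We write $G[A]$ for the subgraph induced by $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. We set $s^+=\max\{s,0\}$. Logarithms are natural and $0\log0=0$. The infinite $3$-regular tree is denoted by $\T$.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:all} are proved in Sections~\ref{sec:lower}, \ref{sec:upper} and~\ref{sec:all}, which are independent of one another. Section~\ref{sec:discussion} discusses what remains open.

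\section{Preliminaries}\label{sec:prelim}

\subsection*{Graph theoretic preliminaries}
Let $G$ be $3$-regular on $n$ vertices. The \emph{excess} of a vertex set $A$ is $\ex(A)=e(A)-|A|$. Then
\begin{equation}\label{eq:excess}
q(\mathcal A)=\frac23+\sum_{A\in\mathcal A}\left(\frac{2\ex(A)}{3n}-\frac{|A|^2}{n^2}\right).
\end{equation}
A \emph{core} is a possibly empty set $C$ such that every vertex of $G[C]$ has degree at least $2$. Every set $A$ contains a largest core, denoted $\core(A)$, which is obtained by repeatedly deleting vertices of degree at most $1$. The following is immediate.

\begin{observation}\label{ob:core}
For every set $A$ we have $\ex(\core(A))\ge\ex(A)$. If $C$ is a core, then $2\ex(C)$ is the number of vertices of degree $3$ in $G[C]$. In particular, the excess is monotone on cores.\qed
\end{observation}

\begin{lemma}[\cite{LM}, Lemma 2.1]\label{lem:tree}
A tree with at least $\lfloor\sqrt n\rfloor$ vertices and maximum degree at most $3$ has a partition into subtrees whose orders lie between $\lfloor\sqrt n\rfloor$ and $3\lceil\sqrt n\rceil$.\qed
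\end{lemma}

\subsection*{Probabilistic preliminaries}
\subsubsection*{Configuration model}
Give each of $n$ vertices three half-edges and choose one of the $(3n-1)!!$ perfect matchings of the half-edges uniformly. The resulting multigraph is simple with probability bounded away from $0$, and conditionally on being simple it is distributed as $G_3(n)$. For fixed $g$, the expected number of its cycles of length at most $g$ is bounded. See~\cite[Chapter 9]{JLR}. Hence the second assertion of Theorem~\ref{thm:lower} follows from the first.

\subsubsection*{Factors of independent labels}
Give the vertices of $\T$ independent labels $\xi_v$, uniform on $[0,1]$. A \emph{factor} is a colouring of the vertices (or a set of vertices) that is a measurable function of the labels and commutes with the automorphisms of $\T$. For a factor $\chi$ with finitely many colours and an edge $vw$, put
\[
q(\chi)=\Prob(\chi(v)=\chi(w))-\sum_i\Prob(\chi(v)=i)^2.
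\]

\begin{lemma}\label{lem:transfer}
For every $q_0<q(\chi)$ there are $g$ and $\eta>0$ such that, for large $n$, every $3$-regular graph $G$ on $n$ vertices with at most $\eta n$ cycles of length at most $g$ satisfies $q^*(G)\ge q_0$.
\end{lemma}
\begin{proof}
Let $\chi_r(v)$ be the first most likely value of $\chi(v)$ given the labels within distance $r$ of $v$. By martingale convergence, $\Prob(\chi_r(v)\ne\chi(v))\to0$. Fix $r$ with $q(\chi_r)>q_0$ and put $g=2r+3$.

Label $G$ at random. Apply the rule $\chi_r$ at each vertex whose ball of radius $r+1$ induces a tree, and give a fixed colour to the other $O_r(\eta n)$ vertices. Vertices at distance more than $2r$ receive independent colours. So the expected modularity of the partition into colour classes is $q(\chi_r)+O_r(\eta+1/n)$.
\end{proof}

\section{\texorpdfstring{Lower bound for $3$-regular graphs with few short cycles}{Lower bound for 3-regular graphs with few short cycles}}\label{sec:lower}
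The proof of Theorem~\ref{thm:lower} has four phases. The first three prove the following lemma, and the fourth iterates it.

\begin{lemma}\label{lem:set}
There is a factor $S\subseteq V(\T)$ with the following properties.
\begin{enumerate}
\item Almost surely, no vertex outside $S$ has two neighbours in $S$, and no two adjacent vertices outside $S$ both have a neighbour in $S$.
\item For an edge $vw$, the probabilities $x=\Prob(v\in S)$ and $\rho=\Prob(v,w\in S)$ satisfy
\[
0.033196<x<0.033197,\qquad 0.026401<\rho<0.026402.
\]
\end{enumerate}
\end{lemma}

\subsection*{Phase 1: a maximal family of messages}
For a directed edge $vw$, let $\T_{vw}$ be the component of $v$ in $\T-vw$, rooted at $v$. A \emph{field} is an integer-valued measurable function $h$ of a labelled rooted binary tree that is invariant under rooted automorphisms. Its value on $\T_{vw}$ is the \emph{message} $h(vw)$. If $v_1,v_2$ are the other neighbours of $v$, we write $h_1=h(v_1v)$ and $h_2=h(v_2v)$, and we abbreviate $h(vw)$ to $h$. Then $h_1$, $h_2$ and $\xi_v$ are independent, and $h,h_1,h_2$ have the same law. Define
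\[
\Psi=\Psi(h_1,h_2)=\begin{cases}+\infty&\text{if }h_1+h_2\ge5,\\ \max\{h_1,h_2,h_1+h_2\}-1&\text{otherwise.}\end{cases}
\]
This function is non-decreasing in each argument, and
\begin{equation}\label{eq:psi}
\Psi\ge j\iff h_1^++h_2^+\ge j+1\qquad(1\le j\le4).
\end{equation}
Informally, a message measures the surplus of a path or tree leading back to $S$, where an edge into $S$ earns about $4$ and a vertex costs $1$. A few larger rewards are needed to start the growth. We ration them by the budgets
\begin{gather*}
\beta_1=0.22,\quad\beta_2=0.1099,\quad\beta_3=0.0471,\quad\beta_4=1/64,\\
\beta_5=0.00461,\quad\beta_6=0.00098,\quad\beta_j=0.00018\cdot3^{7-j}\quad(j\ge7).
\end{gather*}
Note that $\beta_j\ge3\beta_{j+1}$ for all $j\ge4$.

Fix a large integer $J$, put $\varepsilon=\beta_J$, and call $v$ a \emph{seed} if $\xi_v\le\varepsilon$. A field is \emph{admissible} if
\begin{itemize}
\item[(A1)] almost surely, $h(vw)=J$ when $v$ is a seed, and $h(vw)\le\min\{J,\Psi\}$ otherwise;
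\item[(A2)] $u_j:=\Prob(h\ge j)\le\beta_j$ for $1\le j\le J$.
\end{itemize}
One admissible field is $J$ minus the distance from $v$ to the nearest seed of $\T_{vw}$. Indeed, it satisfies (A1), and $u_j\le(2^{J-j+1}-1)\varepsilon$. This is at most $3^{J-j}\beta_J\le\beta_j$ for $j\ge4$, and it tends to $0$ as $J\to\infty$ for $j\le3$.

Starting from this field, choose admissible fields $h^{(1)}\le h^{(2)}\le\cdots$ so that $\mathbb E\,2^{h^{(i+1)}}$ is within $1/i$ of its supremum over the admissible fields above $h^{(i)}$. Every message is eventually constant, so the limit is admissible. It is also \emph{maximal}: any admissible field above it agrees with it almost surely. From now on $h$ denotes this limit.

For an integer $j<J$, say that \emph{level $j$ is closed} if $\Prob(h=j-1,\ \Psi\ge j)=0$.

\begin{lemma}\label{lem:closed}
If $1\le j<J$ and $u_j<\beta_j$, then level $j$ is closed. For large $J$, all levels $j\le3$ are closed.
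\end{lemma}
\begin{proof}
Suppose that level $j$ is not closed. Then there are arbitrarily short intervals $I$ for which the event $\{h=j-1,\ \Psi\ge j,\ \xi_v\in I\}$ has positive probability. Raise $h$ by $1$ on this event. Property (A1) persists because $\Psi$ is monotone. The only tail probability that changes is $\Prob(h\ge j)$, and it grows by at most the length of $I$. This contradicts maximality if $j\le0$ or $u_j<\beta_j$.

For $j=1,2,3$, (A1) and~\eqref{eq:psi} give $u_j\le\varepsilon+\Prob(h_1^++h_2^+\ge j+1)$. By (A2), $\min\{h^+,4\}$ is stochastically dominated by the law on $\{0,\dots,4\}$ with masses
\[
0.78,\quad0.1101,\quad0.0628,\quad0.031475,\quad0.015625.
\]
The sum of two independent variables with this law is at least $2$, $3$, $4$ with probabilities less than $0.21985$, $0.10976$, $0.04683$, respectively. Thus $u_j<\beta_j$ for $j=1,2,3$ once $\varepsilon<10^{-4}$.
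\end{proof}

\subsection*{Phase 2: the law of the messages}
For $0<a\le1$, define
\begin{gather*}
m_1=\frac{1-a}2,\qquad m_2=\frac{1-a^2}{8a},\qquad m_3=\frac{m_2}2,\qquad m_4=\frac{6a^{-1}-5a-a^{-3}}{128},\\
m_{4+i}=2^{-i}a^{2-2^{i+1}}m_4\quad(i\ge1),
\end{gather*}
and $\Gamma_k(a)=1-a-m_1-\dots-m_k$. In particular,
\[
\Gamma_3(a)=\frac{8-5a-3a^{-1}}{16},\qquad\Gamma_4(a)=\frac{64-35a-30a^{-1}+a^{-3}}{128}.
\]
Let $\mu$ be the law of $h$ multiplied by $1-\varepsilon$, and take $a=\mu((-\infty,0])$. By (A2), $a\ge0.77$ for large $J$.

\begin{lemma}\label{lem:law}
Let $3\le k<J$ and suppose that all levels $j\le k$ are closed. Then $\mu((-\infty,-i])=a^{2^i}$ for $i\ge0$, $\mu(\{j\})=m_j$ for $1\le j\le k$, and
\begin{equation}\label{eq:gamma}
\Gamma_k(a)=\varepsilon+(1-\varepsilon)u_{k+1}\ge u_{k+1}.
\end{equation}
\end{lemma}
\begin{proof}
If $v$ is not a seed, then (A1) and closedness give $\min\{h,k\}=\min\{\Psi,k\}$. Hence $\Prob(h\le j)=(1-\varepsilon)\Prob(\Psi\le j)$ for $j<k$, that is,
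\[
\mu((-\infty,j])=(\mu\otimes\mu)(\Psi\le j)\qquad(j<k).
\]
For $j\le-1$ we have $\Psi\le j$ exactly when $h_1,h_2\le j+1$. This gives the first assertion.

Write $\mu_j=\mu(\{j\})$. By~\eqref{eq:psi}, the cases $j=0,1,2$ and, if $k\ge4$, $j=3$ give
\[
a=a^2+2a\mu_1,\quad\mu_1=2a\mu_2+\mu_1^2,\quad\mu_2=2a\mu_3+2\mu_1\mu_2,\quad\mu_3=2a\mu_4+2\mu_1\mu_3+\mu_2^2.
\]
For $j\ge4$,
\begin{equation}\label{eq:high}
\Psi=j\iff\text{one of $h_1,h_2$ equals $j+1$ and the other is at most $3-j$.}
\end{equation}
So $\mu_j=2\mu_{j+1}a^{2^{j-3}}$ for $4\le j<k$. Solving these equations in turn yields $\mu_j=m_j$. Finally, $\Gamma_k(a)=1-\mu((-\infty,k])=1-(1-\varepsilon)(1-u_{k+1})$.
\end{proof}

\begin{lemma}\label{lem:barrier}
For all $k\ge4$ and $a\in[3/4,1]$ we have $\Gamma_k(a)<\beta_{k+1}$.
\end{lemma}
\begin{proof}
The function $\Gamma_4$ is concave on $[3/4,1]$. At $a=0.861$ we have $128\Gamma_4<0.5886$ and $0<128\Gamma_4'<0.01$. The tangent at this point gives $\Gamma_4<0.59/128<\beta_5$.

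Put $p=1-a$. The function $m_4$ is concave on $[3/4,1]$, is positive at $3/4$, and vanishes at $1$ with derivative $-1/16$. So $0\le m_4\le p/16$. Also,
\[
m_4-\Gamma_4=\frac{p^2(15a^2-2a-1)}{64a^3}\ge\frac{3p^2}{16},
\]
since $15a^2-2a-1-12a^3=p(12a^2-3a-1)\ge0$. Let $i\ge1$ and $\sigma_i=\sum_{l=1}^i(2-2^{1-l})$. Bernoulli's inequality $a^{-s}\ge1+sp$ now gives
\[
\Gamma_{4+i}\le m_4(2^{-i}-\sigma_ip)-\frac{3p^2}{16}.
\]
If the bracket is negative, then $\Gamma_{4+i}\le0$. Otherwise
\[
\Gamma_{4+i}\le\frac{2^{-i}p-(3+\sigma_i)p^2}{16}\le\frac{4^{-i}}{64(3+\sigma_i)}.
\]
For $i=1$ this equals $1/1024<\beta_6$. For $i\ge2$ it is at most $4^{-i}/352<\beta_{5+i}$.
\end{proof}

\begin{lemma}\label{lem:tight}
For large $J$, we have $u_j=\beta_j$ for all $4\le j\le J$.
\end{lemma}
\begin{proof}
The seeds give $u_J=\beta_J$. Suppose that the lemma fails, and let $k\in[4,J-1]$ be largest with $u_k<\beta_k$.

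Let $4\le j<k$ and assume $u_{j+1}<\beta_{j+1}$. Then level $j+1$ is closed, so $h=j$ implies $\Psi=j$. By~\eqref{eq:high}, this forces one of $h_1,h_2$ to equal $j+1$. Therefore $u_j\le3u_{j+1}<3\beta_{j+1}\le\beta_j$.

By downward induction and Lemma~\ref{lem:closed}, all levels $j\le k$ are closed. Lemmas~\ref{lem:law} and~\ref{lem:barrier} give $\beta_{k+1}=u_{k+1}\le\Gamma_k(a)<\beta_{k+1}$, a contradiction.
\end{proof}

Now apply Lemma~\ref{lem:law} with $k=3$ and let $J\to\infty$. By~\eqref{eq:gamma} and Lemma~\ref{lem:tight}, $\Gamma_3(a)\to1/64$. The solutions of $\Gamma_3(a)=1/64$ are $3/4$ and $4/5$, and $a\ge0.77$, so $a\to4/5$. Thus the law of $h$ converges in total variation to the law given by
\begin{equation}\label{eq:limit}
\begin{gathered}
\Prob(h\le-i)=(4/5)^{2^i}\quad(i\ge0),\qquad\Prob(h=j)=\beta_j-\beta_{j+1}\quad(j\ge4),\\
\Prob(h=1)=\tfrac1{10},\qquad\Prob(h=2)=\tfrac9{160},\qquad\Prob(h=3)=\tfrac9{320}.
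\end{gathered}
\end{equation}

\subsection*{Phase 3: one dense set}
\begin{proof}[Proof of Lemma~\ref{lem:set}]
Let $S$ consist of the seeds and of the vertices at which some two, or all three, of the incoming messages have sum at least $5$. For an edge $vw$, write $h=h(vw)$ and $h'=h(wv)$. We use two facts.
\begin{itemize}
\item[(a)] \emph{If $h+h'\ge4$, then $v,w\in S$.} By symmetry it suffices to treat $v$. If $v$ is a seed or $h_1+h_2\ge5$, this is clear. Otherwise (A1) gives $\max\{h_1,h_2,h_1+h_2\}+h'\ge5$.
\item[(b)] \emph{If $v\in S$ and $h\le2$, then $h+h'\ge4$.} Here $v$ is not a seed, and $h=\Psi$ by Lemma~\ref{lem:closed}. So $h_1+h_2\le4$, and a sum witnessing $v\in S$ must include $h'$. This sum is at most $\Psi+1+h'$.
\end{itemize}
It follows that $v,w\in S$ if and only if $h+h'\ge4$, and that $h(vw)\ge3$ whenever $v\in S$ and $w\notin S$.

A vertex outside $S$ with two neighbours in $S$ would thus receive two messages of at least $3$, which is impossible. Suppose that adjacent vertices $w,w'\notin S$ both have a neighbour in $S$. As $w$ receives a message of at least $3$ from $S$, closedness gives $h(ww')\ge2$. Then $w'$ receives messages of at least $2$ and $3$, which is again impossible. This proves the first property.

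For the second, we compute the limits of $x$ and $\rho$ from~\eqref{eq:limit}. Put
\[
\Lambda=\sum_{j\ge4}\Prob(h=j)\Prob(h\le3-j)=\sum_{j\ge4}(\beta_j-\beta_{j+1})(4/5)^{2^{j-3}}=0.00867407\ldots
\]
The messages $h,h'$ are independent. We have $h+h'\le3$ exactly when either $h^++h'^+\le3$, or one of them equals some $j\ge4$ and the other is at most $3-j$. These disjoint events have probabilities $153/160$ and $2\Lambda$. Hence
\[
\rho\to\tfrac7{160}-2\Lambda=0.0264018\ldots
\]
The three messages entering a vertex are also independent. A non-seed lies outside $S$ in two disjoint cases. In the first, one message equals some $j\ge4$ and both others are at most $4-j$. As $\Prob(h\le4-j)^2=\Prob(h\le3-j)$, this has probability $3\Lambda$. In the second, all three messages are at most $3$ and their positive parts sum to at most $4$. With $a=4/5$, this has probability
\[
a^3+3a^2(m_1+m_2+m_3)+3a(m_1^2+2m_1m_2+2m_1m_3+m_2^2)+m_1^3+3m_1^2m_2=0.94078125.
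\]
Hence $x\to0.05921875-3\Lambda=0.0331965\ldots$, and any sufficiently large $J$ will do.
\end{proof}

\subsection*{Phase 4: iterating the construction}
Call $H\subseteq V(\T)$ \emph{good} if every component of $\T[H]$ arises from a copy of $\T$, its \emph{kernel}, by subdividing each edge finitely many times and then attaching finite trees to some subdivision vertices. The kernel is determined by $H$: its vertices are those from which three edge-disjoint infinite paths start in $\T[H]$. Every other vertex of $H$ lies on, or hangs from, a unique kernel edge. We say that this edge \emph{carries} the vertex.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Split each label into countably many independent uniform labels, one for each round. Start with $H_0=V(\T)$. Given a good factor $H_i$, apply the rule of Lemma~\ref{lem:set} to each of its kernels, using the labels of round $i$. Let $A_i$ consist of the selected kernel vertices and of the vertices carried by kernel edges with both ends selected. Put $H_{i+1}=H_i\setminus A_i$.

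The factor $H_{i+1}$ is good. Indeed, an unselected kernel vertex $w$ has at most one selected neighbour in the kernel. If it has one, the vertices carried by the edge between them now form a finite tree hanging from $w$, and $w$ becomes a subdivision vertex. No two such vertices $w$ are adjacent in the kernel. The remaining unselected kernel vertices form the new kernels.

Fix a vertex $o$. Let $W_i=\Prob(o\in H_i)$, and let $N_i$ be the probability that $o$ is a kernel vertex of $H_i$. Conditionally on $H_i$, a kernel vertex is selected with probability $x$, and a kernel edge has both ends selected with probability $\rho$. A kernel vertex is unselected with a selected neighbour with probability $3(x-\rho)$. Writing $\delta=4x-3\rho$, we obtain
\[
N_{i+1}=(1-\delta)N_i,\qquad W_i-W_{i+1}=\Prob(o\in A_i)=xN_i+\rho(W_i-N_i).
\]
Since $N_0=W_0=1$, the solution is
\[
N_i=(1-\delta)^i,\qquad W_i=\tfrac34(1-\rho)^i+\tfrac14(1-\delta)^i,\qquad\Prob(o\in A_i)=\tfrac{3\rho}4(1-\rho)^i+\tfrac\delta4(1-\delta)^i.
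\]
An edge of $\T$ from $A_i$ to $H_{i+1}$ starts at a selected kernel vertex and points towards an unselected one. So a fixed edge joins $A_i$ and $H_{i+1}$ with probability $2(x-\rho)N_i$.

Let $\chi_k$ be the factor with colour classes $A_0,\dots,A_{k-1},H_k$. Summing geometric series gives
\[
\lim_{k\to\infty}q(\chi_k)=1-\frac{2(x-\rho)}\delta-\left(\frac9{16}\cdot\frac\rho{2-\rho}+\frac38\cdot\frac{\rho\delta}{\rho+\delta-\rho\delta}+\frac1{16}\cdot\frac\delta{2-\delta}\right).
\]
We have $x-\rho<0.006796$ and $0.053578<\delta<0.053585$, so $2(x-\rho)/\delta<0.25369$. The three terms in the bracket increase with $\rho$ and $\delta$, and are less than $0.007526$, $0.006753$ and $0.001721$. The limit therefore exceeds $1-0.25369-0.016=0.73031$. Lemma~\ref{lem:transfer}, applied to $\chi_k$ for a large $k$, completes the proof.
\end{proof}

\section{\texorpdfstring{Upper bound for random $3$-regular graphs}{Upper bound for random 3-regular graphs}}\label{sec:upper}
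Let $C_1,\dots,C_k$ be disjoint non-empty cores. Write $|C_i|=x_in$, and let $y_in$ be the number of vertices of degree $3$ in $G[C_i]$. Put
\[
F=\sum_i\left(\frac{y_i}3-x_i^2\right),\quad X=\sum_ix_i,\quad Y=\sum_iy_i,\quad t=1-X,\quad z=3-2X-Y.
\]

\begin{observation}\label{ob:reduce}
If $q^*(G)>0.7642$, then there is such a family with $k\le10^6+1$ and $F\ge0.09752$.
\end{observation}
\begin{proof}
Take the non-empty cores of the parts of an optimal partition. By~\eqref{eq:excess} and Observation~\ref{ob:core}, $F\ge q^*(G)-2/3$. While two of the sets have fewer than $10^{-6}n$ vertices, replace them by their union, which is again a core. This does not decrease $Y$. Every merged set has fewer than $2\cdot10^{-6}n$ vertices, so $\sum x_i^2$ grows by at most $2\cdot10^{-6}$ in total.
\end{proof}

We bound the expected number of families with given $(x_i,y_i)_{i\le k}$ in the configuration model.
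\begin{itemize}
\item Choose the vertices of degree $3$ and of degree $2$ of every core.
\item At each vertex of degree $2$, choose the half-edge that leaves its core.
\item For each $i$, match the other $(2x_i+y_i)n$ half-edges of $C_i$ among themselves.
\item Match the remaining $zn$ half-edges arbitrarily.
\end{itemize}
The expectation is therefore at most
\[
\frac{n!\;3^{(X-Y)n}}{(tn)!\prod_i(y_in)!\,((x_i-y_i)n)!}\cdot\frac{(zn-1)!!\prod_i((2x_i+y_i)n-1)!!}{(3n-1)!!}.
\]
By Stirling's formula this is at most $n^{O(k)}e^{n\Phi}$, where
\begin{align*}
\Phi&=\sum_i\left(x_i\varphi\Big(\frac{y_i}{x_i}\Big)+\frac{y_i}2\log x_i\right)-t\log t+\frac z2\log\frac z3,\\
\varphi(r)&=-r\log r-(1-r)\log\frac{1-r}3+\frac{2+r}2\log\frac{2+r}3.
\end{align*}
Set $\tau=0.174$ and $c=\frac1{3\tau}+\frac12\left(\log\frac\tau2-1\right)=0.194785\ldots$, and define
\[
\psi(r)=\varphi(r)+\frac r2\log r+cr,\qquad f(X,Y)=X\psi\Big(\frac YX\Big)-t\log t+\frac z2\log\frac z3.
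\]
The function $\psi$ is concave on $[0,1]$, since
\begin{equation}\label{eq:concave}
\psi''(r)=-\frac1{2r}-\frac1{1-r}+\frac1{2(2+r)}\le-\frac1{1-r}.
\end{equation}

\begin{lemma}\label{lem:lagrange}
We have $F+\tau\Phi\le\tau f(X,Y)$.
\end{lemma}
\begin{proof}
For $s\ge0$ and $x>0$ we have $s\log x-x\le s\log s-s$. Taking $r_i=y_i/x_i$ and $s=\tau r_i/2$ gives
\[
\frac{y_i}3-x_i^2+\tau\left(x_i\varphi(r_i)+\frac{y_i}2\log x_i\right)\le\tau x_i\psi(r_i).
\]
Sum over $i$ and apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:max}
If $0.2925\le Y\le X\le1$, then $f(X,Y)\le0.5604$.
\end{lemma}
\begin{proof}
Write $r=Y/X$. Since $z=3-(2+r)X\ge1-r$,
\[
\frac{\partial f}{\partial Y}=\frac12+c+\frac12\log\frac{(1-r)^2(2+r)}{9rz}\le\frac12+c+\frac12\log\frac{(1-r)(2+r)}{9r}.
\]
The right-hand side decreases with $r$ and is less than $-0.03$ at $r=0.55$. Hence $f(X,Y)\le f(X,0.55X)$ whenever $r\ge0.55$.

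Suppose first that $X\le0.53$. Then $r>0.55$. At the point $(X,0.55X)$ we have $1.64\le z\le2.27$, so $\frac z2\log\frac z3<-0.31$. As $\psi(0.55)<0.92$, we get
\[
f(X,Y)<0.53\cdot0.92+e^{-1}-0.31<0.55.
\]

It remains to bound $f$ on the convex region $D=\{0.53\le X\le1,\ 0\le Y\le0.55X\}$. We claim that $f$ is concave there. Put $B=X-Y$, so that $z=3t+B$. Fix a direction $(\alpha,\alpha')$ and put $\omega=\alpha'-r\alpha$. By~\eqref{eq:concave} and the Cauchy--Schwarz inequality, the second derivative of $f$ in this direction, at an interior point, is at most
\[
-\frac{\omega^2}B-\frac{\alpha^2}t+\frac{((2+r)\alpha+\omega)^2}{2z}\le\left(\frac{\omega^2}B+\frac{\alpha^2}t\right)\left(\frac{(2+r)^2t+B}{6t+2B}-1\right).
\]
This is non-positive because on $D$
\[
((2+r)^2-6)t\le0.5025\cdot0.47<0.45\cdot0.53\le B.
\]
At the point $(0.905,0.394)\in D$ we have
\[
f=0.559805\ldots,\qquad\frac{\partial f}{\partial X}=-0.000809\ldots,\qquad\frac{\partial f}{\partial Y}=-0.000475\ldots
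\]
The tangent plane gives $f\le0.55981+0.00081\cdot0.375+0.00048\cdot0.394<0.5604$ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $F\ge0.09752$, then $Y\ge3F>0.2925$. Lemmas~\ref{lem:lagrange} and~\ref{lem:max} give
\[
\tau\Phi\le0.174\cdot0.5604-0.09752<-10^{-5}.
\]
For $k\le10^6+1$ there are only polynomially many choices of $(x_i,y_i)_{i\le k}$. So the expected number of families as in Observation~\ref{ob:reduce} tends to $0$. This remains true after conditioning on simplicity, and Markov's inequality finishes the proof.
\end{proof}

\section{\texorpdfstring{A lower bound for all $3$-regular graphs}{A lower bound for all 3-regular graphs}}\label{sec:all}
In an arbitrary graph the messages need not be independent. We replace the computation of their law by a deterministic count.

\begin{lemma}\label{lem:helpful}
There is an absolute constant $C$ with the following property. Let $L\in\{8,\dots,14\}$, and let $K$ be a finite non-empty multigraph, loops allowed, with all degrees $2$ or $3$. Call the vertices of degree $2$ \emph{marked}, and let $b(Q)$ be the number of marked vertices in a set $Q$. If $b(V(K))\ge|V(K)|/(2^L-2)$, then some set $Q$ with $1\le|Q|\le C$ satisfies
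\begin{equation}\label{eq:helpful}
e_K(Q)+b(Q)-|Q|\ge|Q|/L.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to find a subtree $R$ of bounded order satisfying~\eqref{eq:helpful} in the universal cover of a component of $K$. Indeed, let $\nu(v)$ be the number of preimages of $v$ in $R$, and let $Q_j=\{v:\nu(v)\ge j\}$ for $j\ge1$. An edge with ends $v,w$ has at most $\min\{\nu(v),\nu(w)\}$ preimages in $R$. Hence $\sum_je_K(Q_j)\ge e(R)$, while $\sum_jb(Q_j)=b(R)$ and $\sum_j|Q_j|=|R|$. So some non-empty $Q_j$ satisfies~\eqref{eq:helpful}. For a tree $R$, condition~\eqref{eq:helpful} reads $Lb(R)-|R|\ge L$.

Define messages $h_s$ on the directed edges of $K$, starting from $h_0=0$. At time $s$ each vertex has three \emph{inputs}: its incoming messages $h_s$ and, if it is marked, the number $L$. For a directed edge leaving $v$, let $h_{s+1}$ equal $(a+a'-1)^+$, where $a,a'$ are the inputs of $v$ other than the one from the reverse edge. The messages are non-decreasing in $s$. By induction, a positive message $h_s$ equals $Lb(R)-|R|$ for some subtree $R$ of the cover that lies behind the edge, contains its tail, and has fewer than $2^s$ vertices.

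Put $s_0=3\cdot4^L$. If the inputs of some vertex sum to more than $L$ at some time $s\le s_0$, then joining the corresponding subtrees at that vertex gives the required $R$. Suppose that this never happens. Then all messages up to time $s_0$ are at most $L$, and those entering marked vertices are $0$.

For non-negative integers $a_1,a_2,a_3$ we have
\begin{equation}\label{eq:local}
\sum_i(2^{a_i}-1)\le1+\sum_{i<j}\left(2^{(a_i+a_j-1)^+}-1\right).
\end{equation}
This is immediate if at most one $a_i$ is positive. Otherwise the right side minus the left side equals $\frac12\big(\sum_{i<j}(2^{a_i}-1)(2^{a_j}-1)-1\big)\ge0$.

Let $E_s$ be the sum of $2^{h_s}-1$ over all directed edges. Apply~\eqref{eq:local} to the inputs of every vertex and sum. At a marked vertex, the term formed by its two incoming messages vanishes. We obtain
\[
(2^L-1)\,b(V(K))+E_s\le|V(K)|+E_{s+1}.
\]
By the hypothesis, $E_{s+1}-E_s>2^{-L}|V(K)|$ for every $s<s_0$. This contradicts $E_{s_0}\le3\cdot2^L|V(K)|$.
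\end{proof}

We now describe the partition of a $3$-regular graph $G$ on $n$ vertices. We maintain a core $H$, initially $V(G)$, and a set $S$ disjoint from $H$. The procedure runs in \emph{stages}. At the start of a stage we set $S=\varnothing$, denote the current core by $H^*$, and put $M=|H^*|$ and $\theta_L=M/(2^L-2)$.

Call a vertex of $H$ \emph{marked} if it has a neighbour in $S$. Such a vertex has degree $2$ in $G[H]$, and the number of marked vertices is $b=e(S,H)$. In one \emph{step} we choose $Q\subseteq H$ as follows.
\begin{enumerate}
\item If $b=0$, let $Q$ consist of any one vertex.
\item If $0<b<\theta_{14}$, let $Q$ consist of one marked vertex.
\item Otherwise, take the least $L\in\{8,\dots,14\}$ with $b\ge\theta_L$. Form $K$ from $G[H]$ by discarding the components that are cycles without marked vertices and suppressing the other unmarked vertices of degree $2$. As $|V(K)|\le M$, Lemma~\ref{lem:helpful} provides $Q$.
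\end{enumerate}
Put $P=H\setminus\core(H\setminus Q)$ and remove $P$ from $H$. If $|S\cup P|\le n/150$, add $P$ to $S$. Otherwise declare $P$ a \emph{leftover}, make $S$ a part of the partition, and end the stage. When $H$ becomes empty, make the current $S$ a part and stop.

In the pruning that produces $\core(H\setminus Q)$, each deleted vertex has at most one neighbour in what remains of $H$. It therefore has a neighbour removed earlier in the same step. Consequently, moving it to $S$ neither decreases $\ex(S)$ nor increases $b$. Moreover, $G[P]$ has at most $C$ components, and by Observation~\ref{ob:core} a step decreases $\ex(H)$ by at most $2C$.

\begin{lemma}\label{lem:stage}
At the start of a stage, and after each step that enlarges $S$,
\[
7\ex(S)\ge\ex(H^*)-\ex(H)-0.001M-O(1).
\]
\end{lemma}
\begin{proof}
Since $H^*$ is the disjoint union of $S$ and $H$, Observation~\ref{ob:core} gives
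\begin{equation}\label{eq:balance}
\ex(S)+b=\ex(H^*)-\ex(H)\ge0.
\end{equation}
Consider a step of the third kind. First move to $S$ the set $Q$ together with the suppressed vertices on the edges of $K[Q]$, all of which lie in $P$. This raises $\ex(S)$ by $\gamma=e_K(Q)+b(Q)-|Q|\ge|Q|/L$, and changes $b$ by
\[
3|Q|-2e_K(Q)-2b(Q)=|Q|-2\gamma\le(L-2)\gamma.
\]
The rest of $P$ is then removed by pruning. So if the step changes $b$ by $d$, it raises $\ex(S)$ by at least $d^+/(L-2)$. A step of the second kind does not decrease $\ex(S)$, and a step of the first kind decreases it by at most $1$. Every step raises $b$ by $O(1)$.

At the last time of the stage at which $b=0$, we had $\ex(S)\ge0$ by~\eqref{eq:balance}. Since then there has been at most one step of the first kind. Put $\theta=\theta_8$, $I_8=[\theta,\infty)$ and $I_L=[\theta_L,\theta_{L-1})$ for $9\le L\le14$. To reach the current value $b$, the upward steps starting in $I_L$ must have total length at least $|I_L\cap[0,b]|-O(1)$. Hence
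\[
\ex(S)+O(1)\ge\sum_{L=8}^{14}\frac{|I_L\cap[0,b]|}{L-2}\ge\frac{b-\theta}6+\sum_{L=9}^{14}\frac{|I_L|}{L-2}.
\]
The second inequality holds because the middle expression has slope at most $1/6$ as a function of $b$, and equality holds for $b\ge\theta$. Now $|I_L|\ge2^{-L}M$ and
\[
\frac1{254}-6\sum_{L=9}^{14}\frac{2^{-L}}{L-2}<0.00394-0.00297<0.001.
\]
So $6\ex(S)\ge b-0.001M-O(1)$, and the lemma follows from~\eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Every stage but the last removes more than $n/150$ vertices from $H$. So there are at most $150$ stages, and their values of $M$ sum to at most $\sum_{i=0}^{149}(1-i/150)n=151n/2$. Over the whole procedure $\ex(H)$ falls from $n/2$ to $0$, and the steps producing leftovers account for only $O(1)$ of this fall. By Lemma~\ref{lem:stage}, the parts $S$ have total excess at least
\[
\frac17\left(\frac n2-0.001\cdot\frac{151n}2\right)-O(1)=\frac{0.849}{14}\,n-O(1).
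\]
The leftovers have $O(1)$ components in total. Applying Lemma~\ref{lem:tree} to spanning trees of the large components, we split the leftovers into $O(\sqrt n)$ connected parts of order $O(\sqrt n)$. Each of these has excess at least $-1$. For large $n$ all parts have at most $n/150$ vertices, so~\eqref{eq:excess} gives
\[
q^*(G)\ge\frac23+\frac{0.849}{21}-\frac1{150}-O(n^{-1/2})>0.7004-O(n^{-1/2}).\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}
Theorems~\ref{thm:lower} and~\ref{thm:upper} shrink the interval known to contain $q^*(G_3(n))$ from length $0.123$ to length $0.034$. They do not determine the asymptotic value, and we have not proved that $q^*(G_3(n))$ converges. We expect neither bound to be sharp. The construction of Section~\ref{sec:lower} never enlarges a part after its own round, and the count of Section~\ref{sec:upper} includes families of cores that local changes would improve.

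McDiarmid and Skerman~\cite{MS} asked how close the modularity of a random regular graph is to the minimum over all regular graphs of the same degree and order. For degree $3$, Theorems~\ref{thm:upper} and~\ref{thm:all} show that the difference is a.a.s.\ at most $0.0642$. A natural next step is to decide whether the assumption on short cycles can be removed from Theorem~\ref{thm:lower}.

\end{document}
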